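\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{proposition}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{example}[teo]{Example}
\newtheorem{cond}[teo]{Condition}
\newtheorem{algorithm}{Algorithm}[section]

\begin{document}
\title{A short proof of the Crocce--Mordecki algorithm for optimal stopping of one-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
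\maketitle

\begin{abstract}
Crocce and Mordecki showed that a discounted optimal stopping problem for a real-valued diffusion is solved by enlarging and merging the intervals on which $(\alpha-\Lc)g$ is negative, and that the value function is the Green potential of $(\alpha-\Lc)g$ restricted to the stopping region. We give a short proof of the whole theorem, the algorithm included. Each enlarged interval is recognized as the continuation region of an auxiliary stopping problem, and is obtained from a concave majorant on $[0,1]$. These regions grow with the interval being enlarged, and this one inclusion justifies every kind of merge. The only probabilistic tools are the strong Markov property and the product form of the Green function.
\end{abstract}

\section{Introduction}

Let $X$ be a diffusion on an interval $\I\subset\R$, let $g\colon\I\to[0,\infty)$ be a continuous reward, and fix a discount rate $\alpha>0$. The optimal stopping problem asks for the \emph{value function}
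\begin{equation}\label{eq:osp}
V(x)=\sup_{\tau}\E_x\left(e^{-\alpha\tau}g(X_\tau)\right)
\end{equation}
and for a stopping time that attains it. Here $\tau$ runs over all stopping times, and nothing is paid on $\{\tau=\infty\}$. The \emph{stopping region}, the \emph{continuation region} and the \emph{negative set} are
$$
\Sc=\{V=g\},\qquad \Cc=\I\setminus\Sc,\qquad \Nc=\{(\alpha-\Lc)g<0\},
$$
where $\Lc$ is the generator of $X$.

Several methods are available. One can guess the shape of $\Cc$, solve a free boundary problem and verify the result \citep{PS}. One can describe $V$ as the least excessive majorant of $g$ \citep{Dynkin} and use an integral representation of excessive functions \citep{Salminen}. One can also change scale so that excessive functions become concave \citep{DY,DK}.

\citet{CM}, building on Chapter 3 of \citet{Crocce}, follow the second method and remove the need to guess. When $\Nc$ consists of finitely many intervals, their algorithm enlarges each interval until certain integral equations hold, merges those whose enlargements overlap, and repeats. They prove that this produces $\Cc$. Their proof constructs an enlargement by moving its two endpoints alternately and passing to a limit. It then treats six further configurations of overlaps and boundaries in separate lemmas, most of them by comparing the Green kernel with the fundamental solutions.

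The proof given here has three steps.
\begin{enumerate}[(1)]
\item Problem \eqref{eq:osp} is equivalent to collecting a running payoff $(\Lc-\alpha)g$, which is positive exactly on $\Nc$. For an interval $D$ we cancel the gains outside $D$, keep all the losses, and call $\Cc_D$ the continuation region of the new problem.
\item A least concave majorant on $[0,1]$ solves the new problem and shows that $\Cc_D$ satisfies the integral equations. No iteration is needed, and all boundary behaviors are treated together.
\item More gains give a larger continuation region: $D\subset D'$ implies $\Cc_D\subset\Cc_{D'}$. This replaces the six lemmas.
\end{enumerate}
Neither Dynkin's characterization nor the Riesz representation is used, and we rely on no result of \citet{CM}.

The tools in steps (1) and (2) are known. Concave majorants, and the way they yield smooth fit, come from \citet{DY} and \citet{DK}. Dividing the reward by a positive combination of the two fundamental solutions is a device of \citet{BL}. Problems with a running payoff are studied by \citet{RU} and \citet{GNO}. For solutions of stochastic differential equations, the latter authors show that the continuation intervals satisfy equations like (a) and (b) below and meet the set where the payoff is positive. The merging is reminiscent of the pooling of adjacent violators \citep{Ayer}. Other monotone constructions of the solution appear in \citet{Presman}, \citet{MV} and \citet{EK}. What we add is the identification of the intervals in the algorithm with the sets $\Cc_D$, and the resulting proof.

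Section \ref{s:main} states the theorem and the algorithm. Section \ref{s:gen} notes hypotheses that can be dropped. Section \ref{s:ex} illustrates the freedom of choice that the algorithm leaves. The proof occupies Section \ref{s:proof}.

\section{Main result}\label{s:main}

Throughout, $X$ is a regular conservative diffusion on $\I$, and $\ell=\inf\I$ and $r=\sup\I$ may be infinite. The speed measure $m$ is assumed to have no atoms. Thus an endpoint either lies outside $\I$ or is instantaneously reflecting, since sticky and absorbing endpoints are atoms of $m$. As usual, $\Lc$ acts as the differential operator $\frac{d}{dm}\frac{d^+}{ds}$, where $s$ is the scale function.

We use the following classical facts \citep[Chapter II]{BS}. The process is strong Markov with continuous paths, and $m$ charges every non-degenerate interval. The fundamental solutions $\psi$ and $\varphi$ of $\Lc u=\alpha u$ are continuous and positive on $\I$, with $\psi$ strictly increasing and $\varphi$ strictly decreasing. With $w>0$ their Wronskian, the Green function is
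\begin{equation}\label{eq:green}
G(x,y)=w^{-1}\psi(x\wedge y)\,\varphi(x\vee y),
\end{equation}
and the resolvent is given by
\begin{equation}\label{eq:resolvent}
Rq(x):=\E_x\int_0^\infty e^{-\alpha t}q(X_t)\,dt=\int_\I G(x,y)q(y)\,m(dy)
\end{equation}
for every Borel function $q$ that is non-negative or satisfies $R|q|<\infty$.

Put $k=(\alpha-\Lc)g$, $\sigma=k\,m$ and $\sigma^+=k^+m$. The reward satisfies the \emph{inversion formula} if
\begin{equation}\label{eq:inversion}
g(x)=\int_\I G(x,y)\,\sigma(dy),\qquad x\in\I,
\end{equation}
as a Lebesgue integral; that is, $R|k|<\infty$ and $g=Rk$. Intervals are always non-degenerate, and they may or may not contain their endpoints.

\begin{teo}[Crocce and Mordecki]\label{t:main}
Suppose that $m$ has no atoms, that \eqref{eq:inversion} holds, and that $\Nc$ is the union of $n\geq1$ disjoint intervals $N_1,\dots,N_n$. Then
\begin{equation}\label{eq:V}
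V(x)=\int_\Sc G(x,y)\,\sigma(dy),
\end{equation}
and the hitting time of $\Sc$ is optimal. The set $\Cc$ contains $\Nc$ and has at least one and at most $n$ components. Each component $J$ satisfies:
\begin{enumerate}[\rm(a)]
\item $\int_J\varphi\,d\sigma=0$ if some point of $\I$ lies to the left of $J$, in particular if $\ell<\inf J$;
\item $\int_J\psi\,d\sigma=0$ if some point of $\I$ lies to the right of $J$, in particular if $\sup J<r$;
\item $\int_J G(x,y)\,\sigma(dy)<0$ for all $x\in J$.
\end{enumerate}
Moreover, Algorithm \ref{alg} below finds $\Cc$, in the following precise sense.
\begin{enumerate}[\rm(A)]
\item Whatever admissible pairs are chosen, every step can be carried out, and the algorithm stops after at most $n$ iterative steps.
\item Its output $B$ always satisfies $\Cc\subset B$ and $|\sigma|(B\setminus\Cc)=0$. In particular, \eqref{eq:V} also holds with $\I\setminus B$ in place of $\Sc$.
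\item Strict pairs can be chosen at every step, each in exactly one way, and then $B=\Cc$.
\end{enumerate}
\end{teo}

To describe the algorithm, define for an interval $D\subset\I$
$$
k_D=k\,\ind{D}+k^+\ind{\I\setminus D},\qquad \sigma_D=k_D\,m .
$$

\begin{cond}\label{cond}
A pair $(D,C)$ of intervals with $D\subset C\subset\I$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item $\int_D\varphi\,d\sigma\leq0$ and $\int_D\psi\,d\sigma\leq0$ (the value $-\infty$ is allowed);
\item $\int_C\varphi\,d\sigma_D=0$ if some point of $\I$ lies to the left of $C$;
\item $\int_C\psi\,d\sigma_D=0$ if some point of $\I$ lies to the right of $C$;
\item $\int_C G(x,y)\,\sigma_D(dy)\leq0$ for all $x\in C$.
\end{enumerate}
An admissible pair is \emph{strict} if the inequality in (iv) is strict for all $x\in C$.
\end{cond}

\begin{algorithm}\label{alg}
The algorithm keeps a list of admissible pairs $(D_1,C_1),\dots,(D_d,C_d)$, in which the $D_i$ are disjoint and ordered from left to right.
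\begin{itemize}
\item[BS.] \emph{(base step)} Take as the $D_i$ the intervals $N_i$, and choose each $C_i$ so that $(D_i,C_i)$ is admissible.
\item[IS.] \emph{(iterative step)} Apply the first rule below whose hypothesis holds.
\begin{enumerate}[1.]
\item If some $C_j$ equals $\I$, stop and return $B=\I$.
\item If the $C_i$ are pairwise disjoint, stop and return $B=\bigcup_iC_i$.
\item If $\inf C_j=\ell$ for some $j>1$, remove the pairs $1,\dots,j$. Let $D$ be the smallest interval with left endpoint $\ell$ that contains $D_1,\dots,D_j$.
\item If $\sup C_j=r$ for some $j<d$, remove the pairs $j,\dots,d$. Let $D$ be the smallest interval with right endpoint $r$ that contains $D_j,\dots,D_d$.
\item If $C_j$ meets $C_{j+1}$ for some $j$, remove these two pairs. Let $D$ be the smallest interval that contains $D_j$ and $D_{j+1}$.
\end{enumerate}
After rule 3, 4 or 5, insert an admissible pair $(D,C)$ in the list and repeat IS.
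\end{itemize}
\end{algorithm}

\begin{remark}
These are Theorem 2.1, Condition 2.3 and Algorithm 2.1 of \citet{CM}, with two points made explicit.

First, they phrase the hypothesis of (ii) as $\ell<\inf C$. This differs from ours only if $\inf C=\ell\in\I\setminus C$. In that case an interval satisfying their condition satisfies ours once the point $\ell$ is adjoined, because the integral in (iv) is continuous in $x$. The same applies to (iii).

Second, admissibility does not always determine $C$, and the output can depend on the choice (Example \ref{ex}). Statements (A)--(C) cover all choices.
\end{remark}

\section{Generalizations}\label{s:gen}

\subsection{Rewards of either sign}

The proof in Section \ref{s:proof} never uses $g\geq0$. Theorem \ref{t:main} therefore holds for every real-valued reward that satisfies its other hypotheses.

\subsection{Arbitrary negative sets}

The algorithm needs $\Nc$ to have finitely many components, but the formula for the value function does not.

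\begin{proposition}
Suppose only that $m$ has no atoms and that \eqref{eq:inversion} holds. Then \eqref{eq:V} holds, $\sigma$ is non-negative on $\Sc$, and every component of $\Cc$ satisfies {\rm(a)--(c)}.
\end{proposition}

\begin{proof}
Follow the proof of Lemma \ref{l:enlarge} with $D=\I$ as far as \eqref{eq:key}. Up to that point the shape of $\Nc$ plays no role. Summing \eqref{eq:key} over the components of $O$, by dominated convergence, gives $v=-K(\ind{O}\rho)$ and so $\hat f=K(\ind{O^c}\rho)$. Since $\hat f$ is concave, $\ind{O^c}\rho\geq0$. In other words, $k\geq0$ $m$-almost everywhere outside $B=\theta^{-1}(O)$.

By \eqref{eq:resolvent}, the process spends no time in an $m$-null set, so the proof of Lemma \ref{l:verify} applies to this $B$. It gives $V-g=h\cdot(v\circ\theta)=-R(k\ind{B})$ and $B=\Cc$, which proves \eqref{eq:V}. Finally, (a)--(c) are read off from \eqref{eq:key} as in Section \ref{s:final}.
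\end{proof}

\section{An example}\label{s:ex}

\begin{example}[Brownian motion with two dips in the reward]\label{ex}
Let $X$ be standard Brownian motion and $\alpha=1/2$. Put
$$
p(x)=\bigl((1-x^2)^+\bigr)^3,\qquad b(x)=p(x+2)+p(x-2).
$$
Take a continuous $q\geq0$, supported in $[4,5]$ and so large that $Rq\geq1$ on $[-3,3]$, and let $g=Rq-b\geq0$. Since $b$ is of class $C^2$ with compact support, \eqref{eq:inversion} holds with $k=q-(\alpha-\Lc)b$. On $(-1,1)$,
$$
(\alpha-\Lc)p(x)=\tfrac12(1-x^2)(x^4-32x^2+7).
$$
Hence $N_1$ and $N_2$ are the open intervals of radius $(16-\sqrt{249})^{1/2}\approx0.47$ centered at $-2$ and $2$.

For every interval $C$ with $(-3,-1)\subset C\subset(-3,1)$ we have
$$
\int_CG(x,y)\,\sigma_{N_1}(dy)=-p(x+2),\qquad x\in\R,
$$
so $(N_1,C)$ is admissible. The situation for $N_2$ is symmetric. The strict pairs have $C_1=(-3,-1)$ and $C_2=(1,3)$. These are disjoint, so $\Cc=(-3,-1)\cup(1,3)$ and $V=Rq$.

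The choice $C_1=(-3,\frac12)$, $C_2=(-\frac12,3)$ is also admissible. It triggers a merge, after which the algorithm may return $B=(-3,3)$. This output gives the correct value function, but it contains the $\sigma$-null interval $[-1,1]$, on which $V=g$. Thus (B) cannot be improved to $B=\Cc$ for arbitrary choices.
\end{example}

\section{Proof of the main result}\label{s:proof}

We begin with the auxiliary problems and a change of scale.

\paragraph{Auxiliary problems.}
Call an interval $D\subset\I$ a \emph{block} if it contains every $N_i$ that it meets. Each $N_i$ is a block, and so is $\I$. For a block $D$ set
\begin{equation}\label{eq:aux}
u_D(x)=\sup_\tau\E_x\int_0^\tau e^{-\alpha t}(-k_D)(X_t)\,dt,\qquad \Cc_D=\{u_D>0\}.
\end{equation}
Note that $|k_D|\leq|k|$, and that $k_D=k^+$ outside $\Nc\cap D$. Enlarging $D$ decreases $k_D$, so
\begin{equation}\label{eq:mono}
D\subset D'\quad\Longrightarrow\quad\Cc_D\subset\Cc_{D'}.
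\end{equation}
For a Borel function $q$ with $|q|\leq|k|$ and any stopping time $\tau$, the strong Markov property gives
\begin{equation}\label{eq:markov}
Rq(x)=\E_x\int_0^\tau e^{-\alpha t}q(X_t)\,dt+\E_x\left(e^{-\alpha\tau}Rq(X_\tau)\right).
\end{equation}
Taking $q=k$, we see that \eqref{eq:osp} and \eqref{eq:aux} with $D=\I$ have the same optimal times, and that
\begin{equation}\label{eq:gap}
V=g+u_\I,\qquad \Cc=\Cc_\I.
\end{equation}

\paragraph{Change of scale.}
Let $h=\varphi+\psi$ and $\theta=\psi/h$. The map $\theta\colon\I\to(0,1)$ is continuous and strictly increasing, and \eqref{eq:green} reads
$$
G(x,y)=w^{-1}h(x)h(y)K(\theta(x),\theta(y)),\qquad K(t,s)=(t\wedge s)(1-t\vee s).
$$
Given $q$ with $|q|\leq|k|$, let $\rho$ be the image of $w^{-1}hq\,m$ under $\theta$, and write $K\rho(t)=\int K(t,s)\rho(ds)$ for $t\in[0,1]$. Then
\begin{equation}\label{eq:scale}
Rq=h\cdot(K\rho)\circ\theta.
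\end{equation}
We have $t(1-t)s(1-s)\leq K(t,s)\leq s(1-s)$. The first inequality gives $\int s(1-s)|\rho|(ds)<\infty$. The second then shows, by dominated convergence, that $K\rho$ is continuous on $[0,1]$. In particular $Rq$ is continuous. On $(0,1)$,
$$
(K\rho)'(t)=\int_{(t,1)}(1-s)\,\rho(ds)-\int_{(0,t)}s\,\rho(ds),
$$
which is continuous because $\rho$ has no atoms. Thus $K\rho$ is $C^1$ on $(0,1)$, and
\begin{equation}\label{eq:dirichlet}
(K\rho)''=-\rho,\qquad K\rho(0)=K\rho(1)=0,
\end{equation}
with the second derivative taken in the sense of distributions. No other continuous function on $[0,1]$ satisfies \eqref{eq:dirichlet}, since the difference of two solutions is affine.

\begin{lemma}[Verification]\label{l:verify}
Let $D$ be a block, let $B\supset\Nc\cap D$ be a Borel set, and put $U=-R(k_D\ind{B})$. If $U\geq0$ on $\I$ and $U=0$ outside $B$, then $U=u_D$, and the hitting time of $\{U=0\}$ is optimal in \eqref{eq:aux}.
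\end{lemma}

\begin{proof}
Since $U\geq0$, and $k_D\geq0$ outside $B$, formula \eqref{eq:markov} gives for every $\tau$
\begin{align*}
U(x)&=\E_x\int_0^\tau e^{-\alpha t}(-k_D\ind{B})(X_t)\,dt+\E_x\left(e^{-\alpha\tau}U(X_\tau)\right)\\
&\geq\E_x\int_0^\tau e^{-\alpha t}(-k_D)(X_t)\,dt.
\end{align*}
If $\tau$ is the hitting time of the closed set $\{U=0\}$, then $X_t\in B$ for $t<\tau$, and $U(X_\tau)=0$ on $\{\tau<\infty\}$. Equality then holds.
\end{proof}

\subsection{Enlargement}

\begin{lemma}[Enlargement]\label{l:enlarge}
Let $D$ be a block. Then $\Cc_D$ contains $\Nc\cap D$. Every component $J$ of $\Cc_D$ contains some $N_i\subset D$ and satisfies
\begin{equation}\label{eq:component}
u_D\ind{J}=-R(k_D\ind{J})\quad\text{on }\I.
\end{equation}
Consequently $u_D=-R(k_D\ind{\Cc_D})$.
\end{lemma}

\begin{proof}
Let $\rho$ correspond to $q=k_D$ in \eqref{eq:scale}. Let $\hat f$ be the least concave majorant of $f=K\rho$ on $[0,1]$, and put
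$$
v=\hat f-f\geq0,\qquad O=\{v>0\}.
$$
Recall two elementary properties of $\hat f$. It is continuous and vanishes at $0$ and $1$: for each $\varepsilon>0$, the functions $\varepsilon+Mt$ and $\varepsilon+M(1-t)$ majorize $f$ when $M$ is large. It is affine on each component of $O$: near a point of $O$, replacing $\hat f$ by a short chord leaves a concave majorant of $f$.

Let $t\in(0,1)$ be a zero of $v$. As $t$ is a minimum point, $v'(t-)\leq0\leq v'(t+)$. As $\hat f$ is concave and $f$ is differentiable, $v'(t+)\leq v'(t-)$. Hence
\begin{equation}\label{eq:fit}
v'(t)=0\quad\text{at every zero $t\in(0,1)$ of $v$}.
\end{equation}

Let $A$ be a component of $O$. On the closure of $A$, the function $v$ is an affine function minus $f$. It vanishes at both ends of $A$, and by \eqref{eq:fit} so does its derivative at any end that lies in $(0,1)$. Therefore $v\ind{A}$ is continuous on $[0,1]$, vanishes at $0$ and $1$, and is $C^1$ on $(0,1)$ with second derivative $\ind{A}\rho$. Uniqueness in \eqref{eq:dirichlet} gives
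\begin{equation}\label{eq:key}
v\ind{A}=-K(\ind{A}\rho).
\end{equation}
Since $v>0$ on $A$, the measure $\ind{A}\rho$ cannot be non-negative. So $A$ meets $\theta(N_i)$ for some $N_i\subset D$.

Conversely, let $N_i\subset D$. On the interval $\theta(N_i)$ the measure $\rho$ is non-positive and not zero, and $v''\leq\rho$. Thus $v$ is concave and not identically zero there. If $v$ had a zero in $\theta(N_i)$, then \eqref{eq:fit} and concavity would force $v\leq0$, hence $v\equiv0$, on $\theta(N_i)$. So $\theta(N_i)\subset O$. It follows that each component of $O$ contains some $\theta(N_i)$ with $N_i\subset D$, and that there are finitely many components.

Now put $U=h\cdot(v\circ\theta)\geq0$ and $B=\{U>0\}=\theta^{-1}(O)$. Then $B\supset\Nc\cap D$, and the components of $B$ are the intervals $J=\theta^{-1}(A)$. By \eqref{eq:scale} and \eqref{eq:key}, $U\ind{J}=-R(k_D\ind{J})$. Summing over $J$ gives $U=-R(k_D\ind{B})$. Lemma \ref{l:verify} shows that $U=u_D$, and so $B=\Cc_D$.
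\end{proof}

\begin{lemma}[Admissible pairs]\label{l:pairs}
Let $D$ be a block and let $C\supset D$ be an interval in $\I$. The pair $(D,C)$ is admissible if and only if
\begin{equation}\label{eq:char}
\Cc_D\subset C\quad\text{and}\quad\sigma^+(C\setminus\Cc_D)=0.
\end{equation}
In that case $-R(k_D\ind{C})=u_D$, and the pair is strict if and only if $C=\Cc_D$.
\end{lemma}

\begin{proof}
Put $U=-R(k_D\ind{C})$. By \eqref{eq:green},
\begin{equation}\label{eq:outside}
U(x)=
\begin{cases}
-w^{-1}\psi(x)\int_C\varphi\,d\sigma_D&\text{for $x$ to the left of $C$},\\[2pt]
-w^{-1}\varphi(x)\int_C\psi\,d\sigma_D&\text{for $x$ to the right of $C$}.
\end{cases}
\end{equation}
So (ii)--(iv) say that $U\geq0$ on $\I$ and $U=0$ outside $C$. By Lemma \ref{l:verify}, this holds exactly when $U=u_D$ and $\Cc_D\subset C$. When $\Cc_D\subset C$, Lemma \ref{l:enlarge} gives
$$
u_D-U=R(k^+\ind{C\setminus\Cc_D}),
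$$
which vanishes if and only if $\sigma^+(C\setminus\Cc_D)=0$, because $G>0$. Hence (ii)--(iv) are equivalent to \eqref{eq:char}. Strictness then means that $u_D>0$ on $C$, that is, $C=\Cc_D$.

It remains to see that (ii)--(iv) imply (i). Since $k_D\geq0$ on $C\setminus D$, we have $R(k\ind{D})\leq-U\leq0$. For $y>\ell$, the ratio $wG(x,y)/\psi(x)$ increases to $\varphi(y)$ as $x\downarrow\ell$. Monotone convergence therefore gives
$$
\int_D\varphi k^+\,dm\leq\int_D\varphi k^-\,dm.
$$
At most one side is infinite, because $\varphi|k|$ is $m$-integrable on $[x,r)$ for each $x\in(\ell,r)$ and $k$ does not change sign near $\ell$. This is the first inequality in (i). The second follows in the same way by letting $x\uparrow r$.
\end{proof}

\subsection{Merge}

\begin{lemma}[Merge]\label{l:merge}
Let $(D_i,C_i)$ be finitely many admissible pairs in which each $D_i$ is a block. Let $D$ be a block such that
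$$
\bigcup_iD_i\subset D\subset\bigcup_iC_i.
$$
Then $(D,D\cup\Cc_D)$ is admissible. It is strict if all the given pairs are strict.
\end{lemma}

\begin{proof}
The set $D\cup\Cc_D$ is an interval, since every component of $\Cc_D$ meets $D$. By \eqref{eq:mono},
$$
D\setminus\Cc_D\subset\bigcup_i\,(C_i\setminus\Cc_{D_i}).
$$
By Lemma \ref{l:pairs}, the right-hand side is $\sigma^+$-null, and it is empty if the given pairs are strict. The same lemma, applied to $(D,D\cup\Cc_D)$, concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:final}

\begin{proof}
Apply Lemma \ref{l:enlarge} with $D=\I$, and recall \eqref{eq:gap}. The set $\Cc$ contains $\Nc$, and each of its components contains some $N_i$. So it has between $1$ and $n$ components. Moreover,
$$
V=g+u_\I=Rk-R(k\ind{\Cc})=R(k\ind{\Sc}),
$$
which is \eqref{eq:V}. The hitting time of $\Sc=\{u_\I=0\}$ is optimal by Lemma \ref{l:verify}. Evaluating \eqref{eq:component} to the left of $J$ and to the right of $J$, as in \eqref{eq:outside}, gives (a) and (b). Evaluating it inside $J$ gives (c).

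We turn to the algorithm. By Lemma \ref{l:enlarge}, $\Cc_{N_i}$ is an interval containing $N_i$. By Lemma \ref{l:pairs}, $(N_i,\Cc_{N_i})$ is a strict pair, so the base step can be performed.

Suppose that the current $D_i$ are disjoint blocks covering $\Nc$, as they are after the base step. If consecutive intervals $C_i$ never meet, each lies to the left of the next, and they are pairwise disjoint. Hence one of the five rules applies. In rules 3--5 the new interval $D$ contains the removed blocks and avoids the others, so the new list again consists of disjoint blocks covering $\Nc$. Also, $D$ is covered by the removed intervals $C_i$:
\begin{itemize}
\item in rule 3, because $C_j\supset(\ell,\sup D_j)$;
\item in rule 4, because $C_j\supset(\inf D_j,r)$;
\item in rule 5, because $C_j\cup C_{j+1}$ is an interval.
\end{itemize}
Lemma \ref{l:merge} thus provides an admissible pair $(D,C)$, and a strict one if the earlier pairs were strict. Strict pairs are unique by Lemma \ref{l:pairs}. Each of rules 3--5 shortens the list, and a list of length one stops the algorithm. This proves (A) and the first part of (C).

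Under either stopping rule, the output is $B=\bigcup_iC_i$, taken over the final list. By \eqref{eq:mono},
$$
B\setminus\Cc\subset\bigcup_i\,(C_i\setminus\Cc_{D_i}).
$$
So $B\setminus\Cc$ is $\sigma^+$-null, and it is empty if the pairs are strict. It is also $|\sigma|$-null, because $\Nc\subset\Cc$.

Only the inclusion $\Cc\subset B$ remains, and it is trivial under rule 1. Under rule 2 the $C_i$ are disjoint and the $D_i\subset C_i$ cover $\Nc$. Hence $C_i\setminus D_i$ misses $\Nc$, and $k_{D_i}=k$ on $C_i$. By Lemma \ref{l:pairs},
$$
-R(k\ind{B})=-\sum_iR(k_{D_i}\ind{C_i})=\sum_iu_{D_i}.
$$
This function is non-negative and vanishes outside $B$. By Lemma \ref{l:verify} with $D=\I$, it equals $u_\I$. Therefore $\Cc=\{u_\I>0\}\subset B$, which completes the proof of (B) and (C).
\end{proof}

\end{document}
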